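\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{ufbconj}{Uniform Boundedness Conjecture}
\newtheorem*{blconj}{Bombieri--Lang Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Uniform boundedness and widths]{Uniform boundedness of preperiodic
points and the widths of filled Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

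\begin{document}

\begin{abstract}
Benedetto bounded the number of rational preperiodic points of a polynomial
over a number field in terms of its number of bad primes. We attach to each
prime an integer, the width of the filled Julia set. Assuming the
Bombieri--Lang Conjecture, we show that only the primes whose width is not
divisible by $m$ need to be counted, where $m$ is any fixed integer exceeding
the degree of the field. Under the same assumption, the conjecture of Morton
and Silverman follows, uniformly over all fields of degree at most $d-2$, for
monic polynomials of degree $d$ whose nonconstant coefficients are integral.
For periodic points of these polynomials over a fixed field, and for odd
$d\geq 7$, we prove uniform boundedness unconditionally.
\end{abstract}

\maketitle

Let $K$ be a number field, let $\phi\in K[z]$ have degree $d\geq 2$, and write
$\phi^n$ for the $n$-fold composition of $\phi$ with itself. A point $x\in K$
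is {\em preperiodic} if its orbit $\{\phi^n(x):n\geq 0\}$ is a finite set. Such
an orbit consists of a {\em tail}, possibly empty, followed by a cycle. We call
the length of the cycle the {\em eventual period} of $x$, and we say that $x$
is {\em periodic} if the tail is empty. For polynomials, the central conjecture
about these points \cite{MS1} reads as follows.

\begin{ufbconj}
{\rm (Morton and Silverman, 1994)} \\
The number of preperiodic points of $\phi$ in $K$ is bounded by a constant
depending only on $d$ and $[K:\QQ]$.
\end{ufbconj}

The general bounds known so far involve the number $s$ of primes of bad
reduction. Call and Goldstine \cite{CaGol} found a bound exponential in $s$ for
quadratic polynomials over $\QQ$. Benedetto \cite{Ben2} proved a bound of order
$s\log s$ for all polynomials, and Yap \cite{Yap} extended it to rational
functions. Looper \cite{Loo} removed the dependence on $s$ by assuming a
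higher-dimensional form of the $abc$ conjecture.

Recently, R.~Zhang \cite{Zh} proved an unconditional bound, depending only on
$K$ and $d$, for the one-parameter family $z^d+c$ with $d\geq 4$. He also
treated $d=3$ when $\sqrt{-3}\notin K$, and some closely related families. His
key observation is that, at a bad prime, the differences of periodic points
have valuations that are congruent modulo $d-1$. Periodic points therefore give
rational points on finitely many twisted Fermat curves. Tails are then handled
by a theorem of Doyle and Poonen \cite{DP} on the dynatomic curves of this
family. Zhang's bound depends on the field $K$ and not only on its degree.

In this paper we develop Zhang's observation into a theorem about arbitrary
polynomials, which covers tails and is uniform in the field. To each
non-archimedean prime $v$ we attach an integer $w_v\geq 0$, the {\em width} of
the filled Julia set of $\phi$ at $v$ (see Definition~\ref{def:width}). It is
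$0$ at every good prime, so the primes counted in the following statement are
always among the bad ones.

\begin{mthm}
Assume the Bombieri--Lang Conjecture. Let $m\geq 2$ be an integer, let $K$ be a
number field of degree less than $m$, and let $\phi\in K[z]$ have degree at
least two. Let $t$ be the number of primes $v$ of $K$ for which $m\nmid w_v$.
Then the orbit of any preperiodic point of $\phi$ in $K$ has $O(m^{2t})$
elements, with a constant depending only on $m$.
\end{mthm}

Theorem~\ref{thm:global} gives a more general version. In particular, if the
constant may depend on $K$, then every $m\geq 2$ is allowed. For example,
consider all polynomials
\begin{equation}
\label{eq:family}
\phi(z)=z^d+a_{d-1}z^{d-1}+\cdots+a_1z+c,
\end{equation}
where $a_1,\ldots,a_{d-1}$ are algebraic integers in $K$ and $c\in K$ is
arbitrary. Their conjugacy classes are Zariski dense among those of polynomials
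of degree $d$, and $s$ is unbounded on them. With $m=d-1$, however, $t$ is
bounded. Thus the Bombieri--Lang Conjecture implies the Uniform Boundedness
Conjecture for the polynomials~\eqref{eq:family} over all fields of degree at
most $d-2$ at once, and also over each fixed field for every $d\geq 3$
(Corollary~\ref{cor:monic}). For odd $d\geq 7$, we prove without any hypothesis
that the number of periodic points of~\eqref{eq:family} is bounded in terms of
$K$ and $d$ (Theorem~\ref{thm:uncond}).

These results fall short of the full Conjecture. When most bad primes have
width $1$, as happens for a typical $z^2+c$, our bound is weaker than
Benedetto's. Example~\ref{ex:quad} shows that merely allowing $[K:\QQ]=m=2$ in
the Main Theorem would settle the case of quadratic polynomials over $\QQ$. As
for our hypothesis, it is reported in \cite[Theorem~2.16]{EGT} that Alp\"oge et
al.\ have proved a uniform version of the Bombieri--Lang Conjecture, with a
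proof available in Lean. We have not examined that proof, and so we state the
hypothesis wherever it is used.

Here is the idea of the argument. Given a long finite orbit, we select $3m$ of
its points and let $F$ be the monic polynomial vanishing at them. For many
other points $x$ of the orbit, $v(F(x))$ is divisible by $m$ at all but $t$
primes $v$. At the good primes this holds even though the points of the orbit
may collide there. It follows that the norms $N_{K/\QQ}F(x)$ lie in only
$O(m^t)$ classes modulo $m$th powers. Each class defines a variety
$by^m=N_{K/\QQ}F(x)$ over $\QQ$. This variety changes with $\phi$ and $K$, but
it stays in one algebraic family. When $[K:\QQ]<m$, an explicit differential
form shows that all of its positive-dimensional subvarieties with $y\neq 0$ are
of general type, which bounds its rational points uniformly. The same strategy,
of turning one exceptional object into many points on a variety of general
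type, is applied to isogenies of elliptic curves in \cite{SU}.

Section~\ref{sect:nota} fixes notation and collects what we need about
varieties of general type. In Section~\ref{sect:width} we define widths and
compute them in the main case of interest. Section~\ref{sect:orbit} studies
valuations along a finite orbit, and Section~\ref{sect:norm} treats the norm
varieties. The bounds are proved in Section~\ref{sect:global}.

\section{Number Fields and Varieties of General Type}
\label{sect:nota}

\subsection{Primes and disks}
By a {\em prime} of a number field $K$ we always mean a non-archimedean one. We
identify it with its valuation $v$, normalized so that $v(K^\times)=\ZZ$. Let
$\Cv$ be the completion of an algebraic closure of the completion of $K$ at
$v$. Both $v$ and a corresponding absolute value $|\cdot|_v$ extend to $\Cv$.

For $a\in\Cv$ and $\rho\in|\Cv^\times|_v$, let $\Dbar(a,\rho)$ and $D(a,\rho)$
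be the closed and open disks of radius $\rho$ about $a$. Two disks that meet
are nested. A nonconstant polynomial $\psi(z)=\sum_i c_i(z-a)^i$ maps
$\Dbar(a,\rho)$ onto the closed disk about $c_0$ of radius
\begin{equation}
\label{eq:radius}
\max_{i\geq 1}|c_i|_v\,\rho^i.
\end{equation}
In particular, a polynomial that maps a closed disk into itself does not
increase distances on that disk.

\subsection{Power classes}
For a finite set $S$ of primes of $K$, put
$$K(S,m)=\{a\in K^\times/K^{\times m} : m\mid v(a)\text{ for all }v\notin S\}.$$
The group $K(\emptyset,m)$ is finite, because the class group is finite and the
unit group is finitely generated. Taking valuations modulo $m$ at the primes of
$S$ gives
\begin{equation}
\label{eq:selmer}
\#K(S,m)\leq m^{\#S}\,\#K(\emptyset,m).
\end{equation}

\subsection{Varieties of general type}
We regard number fields as subfields of $\CC$. A geometrically irreducible
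variety, projective or not, is {\em of general type} if a smooth projective
model of it has big canonical bundle. We use the following weak form of the
conjecture of Bombieri and Lang.

\begin{blconj}
If $W$ is a variety of general type and positive dimension over a number field
$k$, then $W(k)$ is not Zariski dense in $W$.
\end{blconj}

We also use two known theorems, due respectively to Campana and P\u{a}un
\cite[Theorem~7.11]{CP} and to Abramovich \cite[Theorem~0.1]{Abr}.

\begin{thm}
\label{thm:CP}
Let $X$ be a smooth projective complex variety. If there are a big line bundle
$L$, an integer $e\geq 1$, and a nonzero map $L\to(\Omega^1_X)^{\otimes e}$,
then $X$ is of general type.
\end{thm}

\begin{thm}
\label{thm:Abr}
Let $X\to B$ be a smooth projective family of positive-dimensional varieties of
general type over $\overline{\QQ}$, with $B$ irreducible. Then some fibered
power $X^n_B$ admits a dominant rational map to a positive-dimensional variety
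of general type.
\end{thm}

The next Lemma is due to Abramovich and Voloch \cite{AV}, following Caporaso,
Harris, and Mazur \cite{CHM}. We include the proof because our fibers are not
proper.

\begin{lemma}
\label{lem:uniform}
Assume the Bombieri--Lang Conjecture. Let $X\to B$ be a morphism of
quasi-projective schemes over a number field $k$. Suppose that for every
$b\in B(\CC)$, every positive-dimensional irreducible subvariety of $X_b$ is of
general type. Then $\#X_b(k)$ is bounded as $b$ ranges over $B(k)$.
\end{lemma}

\begin{proof}
We induct on the largest dimension $e$ of a fiber, the case $e=0$ being clear.
For fixed $e\geq 1$, Noetherian induction reduces us to proving the assertion
for some nonempty open subset of $X$. We may therefore shrink $X$ freely. In
particular, we may assume that $X$ is smooth and irreducible and that $X(k)$ is
dense, so that $X$ is geometrically irreducible.

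Replace $B$ by the closure of the image of $X$. After shrinking $X$, the map
factors through a variety $B'$, quasi-finite over $B$, whose function field is
the algebraic closure of $k(B)$ in $k(X)$. We may replace $B$ by $B'$, so that
the generic fiber is geometrically irreducible. By the inductive hypothesis we
may assume that it has dimension $e$. By resolution of singularities and
further shrinking, $X$ is a fiberwise dense open subset of a smooth projective
family over $B$, whose fibers are of general type.

By Theorem~\ref{thm:Abr} and the Bombieri--Lang Conjecture (over a finite
extension of $k$), there are $n\geq 1$ and a proper closed subset
$Z\subseteq X^n_B$ containing $X^n_B(k)$. For $0\leq j\leq n$, let
$U_j\subseteq X^j_B$ be the image of $X^n_B\setminus Z$ under projection to the
first $j$ factors. It is open, and after shrinking $B$ we have $U_0=B$. For
$j<n$, set
$$Y_j=(U_j\times_B X)\setminus U_{j+1}.$$
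The fibers of $Y_j\to U_j$ are proper closed subsets of fibers of $X\to B$. By
induction on $e$, each fiber over $U_j(k)$ has at most $C_j$ rational points,
for some constant $C_j$.

Given $b\in B(k)$, let $j$ be the largest index for which $U_j$ has a rational
point $u$ above $b$. Then $j<n$, and $(u,x)\in Y_j$ for all $x\in X_b(k)$.
Hence $\#X_b(k)\leq C_j$.
\end{proof}

\section{Widths of Filled Julia Sets}
\label{sect:width}

Fix $\phi\in K[z]$ of degree $d\geq 2$ and a prime $v$ of $K$. The {\em filled
Julia set} $\calK_v$ consists of the points of $\Cv$ with bounded orbit. It is
a bounded set, it is mapped into itself by $\phi$, and it contains every
preperiodic point. It does not change if $\phi$ is replaced by an iterate.

\begin{defin}
\label{def:width}
Two points of $\calK_v$ are {\em linked} if they are equal or lie in a common
closed disk contained in $\calK_v$. The {\em width} $w_v$ is the nonnegative
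generator of the subgroup of $\ZZ$ generated by all the differences
$$v(x-y)-v(x'-y'),$$
where $(x,y)$ and $(x',y')$ are unlinked pairs of points of $\calK_v\cap K$.
\end{defin}

Thus $m\mid w_v$ if and only if $v(x-y)$ has the same residue modulo $m$ for
all unlinked $x,y\in\calK_v\cap K$. If $\phi$ has potentially good reduction at
$v$, then $\calK_v$ is a closed disk; see Lemma~2.5 of \cite{Ben2} and its
proof. In that case all points are linked, and $w_v=0$.

Next we consider the simplest kind of bad reduction. For $z^d+c$, the following
computation is Proposition-level material in Section~2 of \cite{Zh}; compare
also Example~2.3 of \cite{Ben2}.

\begin{lemma}
\label{lem:cantor}
Let $\phi(z)=z^d+a_{d-1}z^{d-1}+\cdots+a_0$, and set
$$R_v=\max_{0\leq i<d}|a_i|_v^{1/(d-i)}.$$
Suppose that $R_v>1$ and $|\disc\phi|_v=R_v^{d(d-1)}$. Choose $\beta\in\Cv$
with $|\beta|_v=R_v$. Then:
\begin{enumerate}
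\item[a.] No two distinct points of $\calK_v$ are linked.
\item[b.] If $\calK_v\cap K$ has at least two points, then $v(\beta)$ is an
integer and $(d-1)v(\beta)$ divides $w_v$.
\item[c.] In every case, $d-1$ divides $w_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_v$. The monic polynomial $\beta^{-d}\phi(\beta z)$ has integral
coefficients, and its reduction is separable by hypothesis. Since $R>1$, the
polynomial $\beta^{-d}(\phi(\beta z)-\beta z)$ has the same reduction. Hence
$$\phi(z)-z=\prod_{i=1}^d(z-\alpha_i),
\qquad |\alpha_i|_v\leq R,\qquad |\alpha_i-\alpha_j|_v=R\quad(i\neq j).$$
If $|z|_v>R$, then $|\phi(z)|_v=|z|_v^d$, so $\calK_v\subseteq\Dbar(0,R)$. If
$z\in\Dbar(0,R)$ lies in none of the disks $D(\alpha_i,R)$, then
$|\phi(z)|_v=R^d>R$. Thus $\calK_v$ is covered by these $d$ open disks.

Expand $\phi(z)=\sum_j c_j(z-\alpha_i)^j$. The factorization above shows that
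$|c_1|_v=R^{d-1}$, and that $|c_j|_v\leq R^{d-j}$ for $j\geq 2$. So $\phi$
multiplies all distances in $D(\alpha_i,R)$ by exactly $R^{d-1}$. Consequently,
for distinct $x,y\in\calK_v$ there is an integer $j\geq 0$ such that
\begin{equation}
\label{eq:dist}
|\phi^j(x)-\phi^j(y)|_v=R
\qquad\text{and}\qquad
|x-y|_v=R^{1-(d-1)j}.
\end{equation}
The distances occurring in a disk are dense in an interval, so $\calK_v$
contains no disk. This proves~(a). If $x,y\in K$, then the first equation
in~\eqref{eq:dist} shows that $v(\beta)\in\ZZ$, and the second then gives~(b).
If $\calK_v\cap K$ has fewer than two points, then $w_v=0$. Part~(c) follows.
\end{proof}

\begin{example}
\label{ex:family}
Let $\phi$ be as in~\eqref{eq:family}. If $|c|_v\leq 1$, then
$\calK_v=\Dbar(0,1)$. If $|c|_v>1$ and $v\nmid d$, choose $\beta$ with
$\beta^d=c$. Then $\beta^{-d}\phi(\beta z)$ reduces to the separable polynomial
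$z^d+1$, so Lemma~\ref{lem:cantor} applies. Thus $(d-1)\mid w_v$ for every
$v\nmid d$, whatever the coefficients may be.
\end{example}

\section{Valuations Along a Finite Orbit}
\label{sect:orbit}

The width controls distances between unlinked points. Distances between linked
points are controlled by the dynamics instead. At good primes, part~(b) below
is a form of the familiar properties of dynamical units; see
\cite{Nar,MS2,Ben1}.

\begin{lemma}
\label{lem:linked}
Let $v$ be any prime of $K$.
\begin{enumerate}
\item[a.] If $U\subseteq\calK_v$ is a closed disk and $\phi^j(U)$ meets $U$,
then $\phi^j(U)\subseteq U$.
\item[b.] Let $x$ be preperiodic with eventual period $n$, and let $j,j'\geq 1$
satisfy $\gcd(j,n)=\gcd(j',n)$. If $\phi^j(x)$ is distinct from $x$ and linked
to $x$, then so is $\phi^{j'}(x)$, and
$$|\phi^j(x)-x|_v=|\phi^{j'}(x)-x|_v.$$
\end{enumerate}
\end{lemma}

\begin{proof}
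If~(a) fails, then $\phi^j(U)$ is a disk containing $U$ whose radius is
$\lambda>1$ times that of $U$. The quotient of~\eqref{eq:radius} by $\rho$ is a
nondecreasing function of $\rho$. Hence $\phi^j$ maps any closed disk
containing $U$ onto another such disk, with radius at least $\lambda$ times as
large. The iterated images of $U$ are then unbounded, although they lie in
$\calK_v$. This proves~(a).

For~(b), let $U=\Dbar(x,|\phi^j(x)-x|_v)\subseteq\calK_v$, and let
$$E=\{i\geq 0:\phi^i(U)\subseteq U\}.$$
Clearly $E$ is closed under addition, and $j\in E$ by~(a). If $i'\geq 0$ and
both $i$ and $i+i'$ belong to $E$, then $\phi^{i+i'}(x)\in\phi^{i'}(U)\cap U$,
so $i'\in E$. Thus $E$ consists of the nonnegative multiples of some $e\geq 1$.

For large $a$ we have $\phi^{aj+n}(x)=\phi^{aj}(x)\in U$. Therefore
$aj+n\in E$, and so $e$ divides $\gcd(j,n)$, which divides $j'$. Hence
$\phi^{j'}(x)\in U$. If $\phi^{j'}(x)$ were equal to $x$, then $x$ would be
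periodic and $n$ would divide $j'$ and hence $j$, contrary to hypothesis. We
may therefore exchange $j$ and $j'$, which gives the equality of distances.
\end{proof}

\begin{lemma}
\label{lem:cong}
Let $x\in K$ be preperiodic with eventual period $n$. Let $j,j'\geq 1$ satisfy
$\gcd(j,n)=\gcd(j',n)$, and suppose that $\phi^j(x)$ and $\phi^{j'}(x)$ both
differ from $x$. If $m\mid w_v$, then
$$v\bigl(x-\phi^j(x)\bigr)\equiv v\bigl(x-\phi^{j'}(x)\bigr)\pmod m.$$
\end{lemma}

\begin{proof}
If $x$ is linked to either point, the two valuations are equal by
Lemma~\ref{lem:linked}.b. Otherwise they are congruent by
Definition~\ref{def:width}.
\end{proof}

\section{Norms and Perfect Powers}
\label{sect:norm}

We now turn to the varieties on which preperiodic points will produce rational
points. The inequality $D<m$ in the next Lemma is the source of the condition
on the degree of $K$ in the Main Theorem.

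\begin{lemma}
\label{lem:gentype}
Let $1\leq D<m$, let $b\in\CC^\times$, and let $F_1,\ldots,F_D\in\CC[z]$ be
polynomials of degree $3m$, each without repeated roots. Then every
positive-dimensional irreducible subvariety of
$$V=\{(z_1,\ldots,z_D,y): by^m=F_1(z_1)\cdots F_D(z_D),\ y\neq 0\}$$
is of general type.
\end{lemma}

\begin{proof}
Let $X$ be a smooth projective model of such a subvariety, chosen so that each
$z_i$ is a morphism $X\to\PP^1$. After reordering, $z_1,\ldots,z_e$ are
nonconstant on $X$, and the other $z_i$ are constant. Since $y$ is algebraic
over the $z_i$, we have $e\geq 1$, and the map
$(z_1,\ldots,z_e):X\to(\PP^1)^e$ is generically finite onto its image. Hence
the divisor
$$H=\sum_{i=1}^e z_i^*(\infty)$$
is big. Consider the nonzero rational section
$$\omega=y^{-(m-e)}\,dz_1\otimes\cdots\otimes dz_e$$
of $(\Omega^1_X)^{\otimes e}$. We claim that $\omega$ is regular and vanishes
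along $H$.

Let $\Gamma$ be a prime divisor on $X$, and write $\ord$ for the order of
vanishing along $\Gamma$. For $1\leq i\leq e$, put
$$h_i=\max\{0,-\ord z_i\},\qquad c_i=\ord F_i(z_i)+3mh_i.$$
Then $h=\sum h_i$ is the multiplicity of $\Gamma$ in $H$. Moreover,
$c_i\geq 0$, and $c_i=0$ whenever $h_i>0$.

If $c_i>0$, then $\ord(z_i-\alpha)=c_i$ for some root $\alpha$ of $F_i$,
because the roots are simple. Differentiation lowers orders by at most one, and
it preserves regularity. Therefore
\begin{equation}
\label{eq:dz}
\ord dz_i\geq
\begin{cases}
c_i-1 & \text{if } c_i>0,\\
-2h_i & \text{if } c_i=0.
\end{cases}
\end{equation}
Set $u=\ord y+3h\in\ZZ$. The factors $F_i(z_i)$ with $i>e$ are nonzero
constants, so the equation of $V$ gives $mu=\sum c_i\geq 0$.

If $u=0$, then every $c_i$ is zero, and~\eqref{eq:dz} yields
$$\ord\omega\geq 3(m-e)h-2h\geq h.$$
If $u\geq 1$, then~\eqref{eq:dz} yields
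\begin{align*}
\ord\omega&\geq(mu-e-2h)-(m-e)(u-3h)\\
&=e(u-1)+\bigl(3(m-e)-2\bigr)h\geq h.
\end{align*}
In both cases we have used $e\leq D<m$. This proves the claim.

Since $X$ is smooth, $\omega$ defines a nonzero map
$\mathcal{O}_X(H)\to(\Omega_X^1)^{\otimes e}$. By Theorem~\ref{thm:CP}, $X$ is
of general type.
\end{proof}

\begin{lemma}
\label{lem:norm}
Assume the Bombieri--Lang Conjecture. For every number field $k$ and integer
$m\geq 2$, there is a constant $A(k,m)$ with the following property. Let $K/k$
be an extension of degree less than $m$, let $F\in K[z]$ be monic and separable
of degree $3m$, and let $b\in k^\times$. Then
$$\#\{x\in K: N_{K/k}F(x)\in b\,k^{\times m}\}\leq A(k,m).$$
\end{lemma}

\begin{proof}
It suffices to treat each degree $D<m$ separately. Consider the affine space
over $k$ parametrizing triples $(g,F,b)$, where $g(\theta)$ is a monic
polynomial of degree $D$, where $F(z)$ is a monic polynomial of degree $3m$
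whose coefficients are polynomials in $\theta$ of degree less than $D$, and
where $b$ is a scalar. Write $N_g$ for the norm of the rank $D$ algebra defined
by $g(\theta)=0$. Let $B$ be the open set on which $\disc g$, $N_g(\disc F)$,
and $b$ are all nonzero. Define $X\to B$, with fiber coordinates
$x_0,\ldots,x_{D-1},y$, by
$$by^m=N_g\bigl(F(x_0+x_1\theta+\cdots+x_{D-1}\theta^{D-1})\bigr),
\qquad y\neq 0.$$

Over a complex point of $B$, let $\theta_1,\ldots,\theta_D$ be the roots of
$g$. The invertible linear substitution $z_i=\sum_j x_j\theta_i^j$ identifies
the fiber with one of the varieties $V$ of Lemma~\ref{lem:gentype}. By
Lemma~\ref{lem:uniform}, the fibers over $B(k)$ have boundedly many rational
points.

Finally, given $K$, $F$, and $b$, the choice of a primitive element for $K/k$
determines a point of $B(k)$. Distinct elements $x$ of the set in question give
distinct rational points of the fiber above it.
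\end{proof}

\section{The Global Bound}
\label{sect:global}

The Main Theorem is the case $k=\QQ$ of the following statement. Taking $k=K$
instead allows any $m\geq 2$.

\begin{thm}
\label{thm:global}
Assume the Bombieri--Lang Conjecture. For every number field $k$ and integer
$m\geq 2$, there is an integer $C=C(k,m)$ with the following property. Let
$K/k$ be an extension of degree less than $m$, and let $\phi\in K[z]$ have
degree $d\geq 2$. Let $t$ be the number of primes $v$ of $K$ with $m\nmid w_v$,
and set
$$L=C\,m^{2t}.$$
Then the orbit of every preperiodic point of $\phi$ in $K$ has at most $L$
elements. In particular, $\phi$ has at most $Ld^L$ preperiodic points in $K$.
\end{thm}

\begin{proof}
Let $r=3m$, and let $P$ be the product of all prime numbers up to $2r$. Let $S$
be the set of primes of $k$ lying below some $v$ with $m\nmid w_v$, so that
$\#S\leq t$. Put
$$M=A(k,m)\cdot\#k(\emptyset,m)\cdot m^t.$$

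{\bf Step 1: a counting bound.}
Fix distinct points $q_1,\ldots,q_r\in K$. Call a preperiodic point $x\in K$,
of eventual period $n$, {\em admissible} if it differs from every $q_i$ and we
can write $q_i=\phi^{j_i}(x)$, where the $j_i$ are positive and $\gcd(j_i,n)$
is independent of $i$. We claim that there are at most $M$ admissible points.

Let $F(z)=\prod_i(z-q_i)$, and let $x$ be admissible. If $m\mid w_v$, then by
Lemma~\ref{lem:cong}, the $r$ integers $v(x-q_i)$ are congruent modulo $m$.
Since $m\mid r$, it follows that $m\mid v(F(x))$.

The valuation of $N_{K/k}F(x)$ at a prime of $k$ is an integer linear
combination of the valuations of $F(x)$ at the primes above it. So the class of
$N_{K/k}F(x)$ lies in $k(S,m)$. The claim now follows from~\eqref{eq:selmer}
and Lemma~\ref{lem:norm}.

{\bf Step 2: the cycle.}
Let $y\in K$ have exact period $n>rP$, and write $y_i=\phi^i(y)$ for
$i\in\ZZ/n\ZZ$. The points $q_a=y_{aP}$, for $1\leq a\leq r$, are distinct. The
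point $y_i$ is admissible provided that
$$\gcd(aP-i,n)=1\qquad\text{for } a=1,\ldots,r.$$
For a prime number $p\mid n$, this condition excludes one class of $i$ modulo
$p$ if $p\leq 2r$, and at most $r$ classes if $p>2r$. In either case, at least
half of the classes remain.

Let $\nu$ be the number of distinct prime factors of $n$. Then $2^\nu$ is at
most the number of divisors of $n$, which is at most $2\sqrt n$. By the Chinese
Remainder Theorem, there are at least $n/2^\nu\geq\sqrt n/2$ admissible points.
By Step~1, then, the length $n$ of any cycle in $K$ satisfies
\begin{equation}
\label{eq:period}
n\leq\max\{rP,4M^2\}.
\end{equation}

{\bf Step 3: the tail.}
Let $x\in K$ have eventual period $n$ and a tail of length $\ell>rn$. Write
$x_i=\phi^i(x)$. The points $q_a=x_{\ell-an}$, for $1\leq a\leq r$, lie in the
tail and are distinct. For $0\leq i<\ell-rn$, the positive integers $\ell-an-i$
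are all congruent modulo $n$, so $x_i$ is admissible. By Step~1, every tail
therefore satisfies
\begin{equation}
\label{eq:tail}
\ell\leq rn+M.
\end{equation}

{\bf Final step.}
By~\eqref{eq:period} and~\eqref{eq:tail}, every finite orbit in $K$ has
$$\ell+n\leq(r+1)\max\{rP,4M^2\}+M\leq Cm^{2t}$$
elements, where $C$ depends only on $k$ and $m$. Since $L-n\geq\ell$, the
initial point of the orbit is a root of $\phi^L(z)-\phi^{L-n}(z)$. This
polynomial has degree $d^L$, and there are at most $L$ choices for $n$.
\end{proof}

For monic polynomials, the primes to be counted can be read off from the
coefficients. A prime must now satisfy two conditions in order to matter: a
coefficient must have a pole, and the discriminant must be smaller than that
pole would suggest.

\begin{cor}
\label{cor:monic}
Assume the Bombieri--Lang Conjecture. Let $\phi\in K[z]$ be monic of degree
$d\geq 3$. With $R_v$ as in Lemma~\ref{lem:cantor}, let $t'$ be the number of
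primes $v$ of $K$ for which
$$R_v>1\qquad\text{and}\qquad|\disc\phi|_v<R_v^{d(d-1)}.$$
\begin{enumerate}
\item[a.] The number of preperiodic points of $\phi$ in $K$ is bounded in terms
of $K$, $d$, and $t'$.
\item[b.] If $[K:\QQ]\leq d-2$, it is bounded in terms of $d$ and $t'$ alone.
\item[c.] For the polynomials~\eqref{eq:family}, both statements hold with $t'$
omitted.
\end{enumerate}
\end{cor}

\begin{proof}
Let $m=d-1$. If $R_v\leq 1$, then $\phi$ has good reduction and $w_v=0$. The
roots of $\phi$ have absolute value at most $R_v$, so we always have
$|\disc\phi|_v\leq R_v^{d(d-1)}$. Hence $t\leq t'$, by
Lemma~\ref{lem:cantor}.c. Apply Theorem~\ref{thm:global} with $k=K$ for~(a),
and with $k=\QQ$ for~(b). For~(c), Example~\ref{ex:family} shows that only
primes dividing $d$ contribute to $t'$, and so $t'\leq[K:\QQ]\log_2 d$.
\end{proof}

The varieties used above depend on the orbit, and that is why we needed the
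Bombieri--Lang Conjecture. For cycles one can often use finitely many fixed
curves instead, as Zhang does. Faltings' theorem \cite{Fal}, that a curve of
genus at least two has finitely many points over a number field, then suffices.

\begin{thm}
\label{thm:uncond}
Let $K$ be a number field, let $S$ be a finite set of primes of $K$, and let
$m\geq 4$. Let $\phi\in K[z]$ have degree at least two, and suppose that
$m\mid w_v$ for all $v\notin S$. Let $n$ be the length of a cycle of $\phi$ in
$K$. The following statements hold unconditionally.
\begin{enumerate}
\item[a.] The odd part of $n$ is bounded in terms of $K$, $S$, and $m$.
\item[b.] Suppose also that $m\geq 6$ is even, and that for each $v\notin S$,
either all points of $\calK_v$ are linked or no two distinct points are. Then
$n$ is bounded in terms of $K$, $S$, and $m$.
\item[c.] For odd $d\geq 7$, the number of periodic points in $K$ of any
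polynomial~\eqref{eq:family} is bounded in terms of $K$ and $d$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $\phi$ by an iterate changes neither the filled Julia sets nor the
widths. So we may assume that $n$ is odd in~(a), and then that $n$ is a power
of $2$ in~(b). We may also assume that $n\geq 3$. Write the cycle as
$\{y_i:i\in\ZZ/n\ZZ\}$, with $\phi(y_i)=y_{i+1}$.

For~(a), let $i$ satisfy $\gcd(i(i-1),n)=1$, and let $v\notin S$. Applying
Lemma~\ref{lem:cong} first at $y_0$ and then at $y_i$ gives
$$v(y_1-y_0)\equiv v(y_i-y_0)\equiv v(y_i-y_1)\pmod m.$$
Thus, for $\lambda=(y_i-y_0)/(y_1-y_0)$, the classes of both $\lambda$ and
$1-\lambda$ lie in $K(S,m)$. That is, $\lambda=aX^m$ for some $K$-rational
point of a curve
$$aX^m+bY^m=1,$$
where $a$ and $b$ come from a fixed finite set of representatives for $K(S,m)$.
These curves have genus at least $3$. By Faltings' theorem, $\lambda$ lies in a
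finite set depending only on $K$, $S$, and $m$. Different indices $i$ give
different values of $\lambda$, and the number of indices is
$n\prod_{p\mid n}(1-2/p)$. This tends to infinity with the odd integer $n$,
which proves~(a).

For~(b), let $j\equiv 3\pmod 4$, and set
$$\lambda=\frac{(y_0-y_1)(y_2-y_j)}{(y_0-y_j)(y_2-y_1)},
\qquad\text{so that}\qquad
1-\lambda=\frac{(y_0-y_2)(y_j-y_1)}{(y_0-y_j)(y_2-y_1)}.$$
Let $v\notin S$. If no two distinct points are linked, then $m$ divides both
$v(\lambda)$ and $v(1-\lambda)$.

Suppose instead that all points are linked. By Lemma~\ref{lem:linked}.b, any
two points of the cycle whose indices have opposite parity are the same
distance $\rho$ apart. So $v(\lambda)=0$. By Lemma~\ref{lem:linked}.a, the disk
$\Dbar(y_0,\rho)$ is mapped into itself. Hence $\phi$ does not increase
distances on the cycle; since it permutes the cycle, it preserves them.
Together with Lemma~\ref{lem:linked}.b, this gives
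$$|y_0-y_2|_v=|y_1-y_3|_v=|y_1-y_j|_v,$$
and so $v(1-\lambda)$ is even.

In both cases, $m\mid v(\lambda)$ and $2\mid v(1-\lambda)$. Therefore
$\lambda=aX^m$ for a $K$-rational point on one of finitely many curves
$aX^m+bY^2=1$. These have genus $(m-2)/2\geq 2$, so again $\lambda$ lies in a
fixed finite set. As $\lambda$ is a nonconstant linear fractional function of
$y_j$, it takes $n/4$ different values. This proves~(b).

For~(c), take $m=d-1$, and let $S$ be the set of primes dividing $d$. The
hypotheses of~(b) hold by Example~\ref{ex:family} and Lemma~\ref{lem:cantor}.
So the periods are bounded, and there are at most $d^n$ points of period $n$.
\end{proof}

We end with the quadratic family, which shows both what the method gives and
where it stops.

\begin{example}
\label{ex:quad}
Let $\phi(z)=z^2+c$ with $c\in K$. At a prime $v\nmid 2$ with $v(c)<0$, we have
$R_v=|c|_v^{1/2}$ and $\disc\phi=-4c$, so Lemma~\ref{lem:cantor} applies. It
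shows that $w_v$ is even whenever $4\mid v(c)$.

Now take $K=\QQ$ and $c=a/Q^2$ in lowest terms, and let $\sigma$ be the number
of odd primes that divide $Q$ to an odd power. Assuming the Bombieri--Lang
Conjecture, Theorem~\ref{thm:global} with $m=2$ shows that every finite orbit
in $\QQ$ has $O(4^\sigma)$ points, with an absolute constant. The primes
dividing $Q$ to an even power play no role, however many there are.

If $Q$ is squarefree, this gives nothing new. On the other hand, let $Q_0$ be
the product of the odd primes dividing $Q$. Over $K=\QQ(\sqrt{Q_0})$, we have
$4\mid v(c)$ at every prime $v\nmid 2$ with $v(c)<0$, and so $t\leq 2$ for
$m=2$. Thus the case $[K:\QQ]=m=2$ of the Main Theorem would bound the number
of rational preperiodic points of all these polynomials, and hence of all
quadratic polynomials over $\QQ$. Our proof does not reach that case, because
Lemma~\ref{lem:gentype} is false for $D=m=2$: the surface $y^2=F(z_1)F(z_2)$
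contains the rational curve $z_1=z_2$, $y=F(z_1)$.
\end{example}

\end{document}
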